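\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{BorisenkoConj}{Borisenko's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\title[A short proof of a reverse isoperimetric inequality]{A short proof of the reverse isoperimetric inequality in three-dimensional space forms}
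\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drach, Solanes and Tatarko proved that in spherical and hyperbolic $3$-space the lens is the only $\lambda$-convex body of least volume for its surface area. We give a short, self-contained proof of this theorem, uniqueness included. We write the body as a sublevel set of a maximum of elementary functions, smooth the maximum, and integrate an inequality of the form $(k_1-\mu)(k_2-\mu)\ge0$ for the principal curvatures of the level surfaces. The argument is the same for every ambient curvature and every $\lambda>0$. It needs neither the face structure of polyhedra nor the reverse inradius inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n(c)$ be the complete simply connected $n$-manifold of constant curvature $c$. A \emph{convex body} in $M^n(c)$ is a compact geodesically convex set with interior points, required to lie in an open hemisphere if $c>0$. We write $|K|$ for its volume and $|\partial K|$ for its surface area. Given $\lambda>0$, the body is \emph{$\lambda$-convex} if the principal curvatures of its boundary are at least $\lambda$, in the barrier sense of Definition~\ref{Def:Convex}. A body bounded by two totally umbilical caps of curvature $\lambda$ is a \emph{$\lambda$-convex lens}.

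For an account of this class of bodies, see the survey \cite{BLN}. The curvature bound keeps a body of given surface area from being too flat, so one can ask for the \emph{least} volume that it may have.

\begin{BorisenkoConj}
A $\lambda$-convex lens in $M^n(c)$ has smaller volume than any non-congruent $\lambda$-convex body of the same surface area.
\end{BorisenkoConj}

The case $n=2$ was settled in \cite{BD14,BD15,DrLob}. Drach and Tatarko \cite{DT}, using ideas of Nazarov, proved the conjecture in $\R^3$, and Drach, Solanes and Tatarko \cite{DST} proved it in $M^3(c)$ for $c\ne0$. Both papers follow the surface area of the inner parallel bodies of a $\lambda$-convex polyhedron. They establish a variation formula and a Gauss--Bonnet formula for such polyhedra and match the edge terms of the two. The proof in \cite{DST} also relies on the reverse inradius inequality \cite[Theorem~B]{DT} and on its equality case.

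Recently, Drach and Tatarko \cite{DT2} proved the conjecture for all $n$ and $c$ by another method. That proof also starts with polyhedra and uses the reverse inradius inequality. It combines them with the spherical comparison used in \cite{Bez} and with the study of a two-parameter family of truncated lenses.

Our purpose is to give a simpler proof of the theorem of \cite{DST}. The flat case comes at no extra cost.

\begin{main}
Let $c\in\R$ and $\lambda>0$. Suppose that a $\lambda$-convex body $K$ and a $\lambda$-convex lens $L$ in $M^3(c)$ have the same surface area. Then $|K|\ge|L|$, and the volumes are equal exactly when $K$ is a $\lambda$-convex lens.
\end{main}

We keep from \cite{DT,DST} the plan of comparing inner parallel bodies by means of the Gauss--Bonnet theorem. The new point is that, after a suitable smoothing, both polyhedral formulas can be replaced by one pointwise inequality on smooth surfaces (Lemma~\ref{Lem:GB}). For a lens this inequality is an equality, because a quadratic form of rank one has a null direction in every plane. Hence no edges, vertices or dihedral angles appear, and the area and volume of a lens are never computed. Uniqueness follows from the rate at which the inner parallel bodies collapse.

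The smoothing is the usual log-sum-exp approximation of a maximum. Combining the Gauss--Bonnet theorem on level surfaces with the coarea formula is also a familiar technique; see, e.g., \cite{Stern}.

\section{Preliminaries}

From now on $M=M^3(c)$, $g$ is its metric, and $\lambda>0$ is fixed. Besides the differential geometry of smooth surfaces, we use the coarea formula for Lipschitz functions \cite[3.2.12]{Fed} and the fact that the surface area of convex bodies is monotone under inclusion and continuous in the Hausdorff metric.

\subsection{$\lambda$-convex bodies}

A \emph{$\lambda$-sphere} is a complete totally umbilical surface of normal curvature $\lambda$. It is a geodesic sphere, a horosphere or an equidistant surface, and it bounds a closed convex region called a \emph{$\lambda$-ball}.

\begin{definition}\label{Def:Convex}
A convex body $K\subset M$ is \emph{$\lambda$-convex} if every $p\in\partial K$ lies on the boundary of a $\lambda$-ball that contains a neighborhood of $p$ in $\partial K$. A \emph{$\lambda$-convex lens} is a convex body that is the intersection of two distinct $\lambda$-balls, each contributing to its boundary.
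\end{definition}

The only result on $\lambda$-convexity that we quote is the following classical one.

\begin{theorem}[Blaschke's Rolling Theorem, \cite{Bla,DrBla}]\label{Thm:Bla}
Every boundary point of a $\lambda$-convex body $K$ lies on the boundary of a $\lambda$-ball containing all of $K$. Consequently, $K$ is the intersection of these supporting $\lambda$-balls.
\end{theorem}

\subsection{Defining functions}

Put
\[
\kappa(t)=\lambda-ct,\qquad P(t)=\sqrt{1+2\lambda t-ct^2},\qquad\text{so that}\quad (P^2)'=2\kappa .
\]
Let $\sn$ be the solution of $\sn''+c\sn=0$ with $\sn(0)=0$, $\sn'(0)=1$, and let $m(\rho)=\int_0^\rho\sn$. Given a base point $o$, write the points of $M$ as $\exp_o(\rho e)$, where $\rho$ is the distance to $o$ and $|e|=1$, and set $\xi=\sn(\rho)\,e\in T_oM$. Near $o$, the map $\xi$ is a smooth chart and $m(\rho)\sim|\xi|^2/2$.

For any $a\in\R$ and $v\in T_oM$, the equation
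\begin{equation}\label{Eq:Hess}
\nabla^2F=\kappa(F)\,g
\end{equation}
has exactly one solution on $M$ with $F(o)=a$ and $\nabla F(o)=v$, namely
\begin{equation}\label{Eq:F}
F=a+\langle v,\xi\rangle+\kappa(a)\,m(\rho).
\end{equation}
Indeed, integrating \eqref{Eq:Hess} along geodesics from $o$ gives \eqref{Eq:F}. The converse is clear for $c=0$. For $c\neq0$, the function $F-\lambda/c$ is linear in the coordinates $(\sn'(\rho),\xi)$ of the standard model of $M$ as a quadric in $\R^4$, and linear functions $\ell$ satisfy $\nabla^2\ell=-c\ell g$ on this quadric. We also see that two distinct solutions agree either nowhere or exactly on a totally geodesic plane.

Given a $\lambda$-ball $\Bb$, take $o\in\partial\Bb$, $a=0$, and let $v$ be the outer unit normal. By \eqref{Eq:Hess}, the function $|\nabla F|^2-2\lambda F+cF^2$ is constant, so
\begin{equation}\label{Eq:Grad}
|\nabla F|=P(F).
\end{equation}
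Thus $\{F=0\}$ is the $\lambda$-sphere with outer normal $v$ at $o$, and $\Bb=\{F\le0\}$. We call $F$ the \emph{defining function} of $\Bb$.

By Theorem~\ref{Thm:Bla}, every $\lambda$-convex body can be written as
\begin{equation}\label{Eq:u}
K=\{u\le0\},\qquad u=\max_{F\in\Ff}F,
\end{equation}
where $\Ff$ is a compact family of defining functions, for instance those of all supporting $\lambda$-balls. We say that $F\in\Ff$ is \emph{active} at $x$ if $F(x)=u(x)$. The function $u$ is locally Lipschitz. Where it is differentiable, its gradient is that of any active function, so $|\nabla u|=P(u)$ almost everywhere.

For a lens $L$ we use $u_L=\max(F_1,F_2)$, where $F_1,F_2$ define its two $\lambda$-balls. With a suitable base point,
\begin{equation}\label{Eq:Lens}
u_L=a+|\langle v,\xi\rangle|+\kappa(a)\,m(\rho),\qquad |v|=P(a),\quad \kappa(a)>0,\quad a<0 .
\end{equation}
To see this, note that the two caps meet, so $\Pi=\{F_1=F_2\}$ is a plane meeting the compact set $L$. Hence $F_1|_\Pi$ attains a minimum $a\le0$ at some point $o$. The gradients of $F_1$ and $F_2$ at $o$ are distinct, normal to $\Pi$, and of length $P(a)$. They are therefore opposite, and \eqref{Eq:F} gives the formula. If $\kappa(a)\le0$, then $\Pi\subset L$, which is impossible for a convex body. Finally, $a<0$ because $L\ne\{o\}$.

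\section{A Gauss--Bonnet inequality for level surfaces}

The proof rests on the following observation.

\begin{lemma}\label{Lem:GB}
Let $\Sigma\subset M$ be a regular level surface of a smooth function $\phi$, diffeomorphic to a sphere. Put $w=|\nabla\phi|$, and let $k_1,k_2$ be the principal curvatures of $\Sigma$, with $\nabla\phi$ pointing outwards. Suppose that along $\Sigma$ we have $\nabla^2\phi=hg+Q$, where $h$ is a continuous function and $Q$ is positive semidefinite. Then
\begin{equation}\label{Eq:GB}
\int_\Sigma\frac hw\,(k_1+k_2)\le4\pi-c\,|\Sigma|+\int_\Sigma\frac{h^2}{w^2}.
\end{equation}
Equality holds if $Q$ has rank at most one at every point.
\end{lemma}

\begin{proof}
The second fundamental form of $\Sigma$ is the restriction of $(hg+Q)/w$. Hence $k_1,k_2\ge h/w$, and
\[
\Bigl(k_1-\frac hw\Bigr)\Bigl(k_2-\frac hw\Bigr)\ge0 .
\]
If $Q$ has rank at most one, it has a null vector in each tangent plane, so one of the factors vanishes. Now integrate, using the Gauss--Bonnet formula $\int_\Sigma(k_1k_2+c)=4\pi$.
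\end{proof}

\section{Inner parallel bodies and their surface area}

Let $K$ and $u$ be as in \eqref{Eq:u}, and put $K_t=\{u\le t\}$ for $t\le0$. These are the inner parallel bodies of $K$, indexed by the value of $u$ instead of the distance to $\partial K$.

Call $s<0$ \emph{admissible} if $s>\min u$ and $\kappa(s)>0$. In that case $\kappa>0$ on $[s,0]$. Also $P>0$ on $[s,0]$, because $P^2\ge0$ on the range of $u$ and $(P^2)'=2\kappa$. For $t\in[s,0]$ and $F\in\Ff$, the function $(F-t)/P(t)$ is the defining function of a $\kappa(t)/P(t)$-ball. Thus $K_t$ is a convex body with boundary $\{u=t\}$, and the coarea formula gives
\begin{equation}\label{Eq:Vol}
|K|=|K_s|+\int_s^0\frac{|\partial K_t|}{P(t)}\,dt .
\end{equation}

\begin{theorem}[Surface area of inner parallel bodies]\label{Thm:Area}
For every admissible $s$,
\begin{equation}\label{Eq:Area}
\frac{|\partial K|}{\lambda}-\frac{|\partial K_s|}{\kappa(s)P(s)}\le\int_s^0\frac{4\pi\,dt}{\kappa(t)^2P(t)} .
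\end{equation}
Equality holds if $\Ff$ consists of two functions.
\end{theorem}

\begin{proof}
It is enough to treat a finite family $\Ff=\{F_1,\dots,F_N\}$. Indeed, in general we take the first $N$ terms of a dense sequence in $\Ff$. The resulting closed convex sets decrease to $K$ and $K_s$, so they are compact for large $N$ and their surface areas converge.

\smallskip
\noindent\emph{Step 1: smoothing.} For large $j$, set
\[
u_j=\frac1j\log\sum_{i=1}^Ne^{jF_i},\qquad p_i=e^{j(F_i-u_j)},\qquad w=|\nabla u_j| .
\]
Then $\sum p_i=1$ and $\nabla u_j=\sum p_i\nabla F_i$. Differentiating again and using \eqref{Eq:Hess}, we find $\nabla^2u_j=hg+Q$ with
\[
h=\sum_ip_i\,\kappa(F_i),\qquad Q=j\sum_{i<l}p_ip_l\,(dF_i-dF_l)^2\ge0 .
\]
If $N=2$, then $Q$ has rank at most one. Moreover,
\begin{equation}\label{Eq:Close}
0\le u_j-u\le\frac{\log N}j,\qquad |h-\kappa(u_j)|=\frac{|c|}j\sum_ip_i\log\frac1{p_i}\le\frac{|c|\log N}j .
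\end{equation}
Outside finitely many planes only one $F_i$ is active, and its weight $p_i$ tends to $1$. By \eqref{Eq:Grad}, $w\to P(u)$ almost everywhere as $j\to\infty$. Clearly, $w$ is bounded on $K$ uniformly in $j$.

Fix an admissible $s'<s$. By \eqref{Eq:Close}, for large $j$ we have $\min u_j<s'$, and $h>0$ on $K\cap\{u_j\ge s'\}$. So $\max(u_j,s')$ is a convex function on $K$ with minimum $s'$, and therefore
\begin{equation}\label{Eq:Lower}
w\ge\frac{s-s'}{\diam K}\qquad\text{on }\ \Omega_j:=\{s\le u_j\le0\}\subset K .
\end{equation}
Thus, for $t\in[s,0]$, the set $\{u_j\le t\}$ is a convex body with smooth boundary $\Sigma_t=\{u_j=t\}$. It lies between $K_{t-(\log N)/j}$ and $K_t$. Hence the area $A_j(t)=|\Sigma_t|$ is at most $|\partial K|$ and tends to $|\partial K_t|$.

\smallskip
\noindent\emph{Step 2: integration.} The surfaces $\Sigma_t$ move with normal speed $1/w$, so
\[
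A_j'(t)=\int_{\Sigma_t}\frac{k_1+k_2}w ,
\]
and the integrand is positive. Apply Lemma~\ref{Lem:GB} to $\Sigma_t$. On this surface $h=\kappa(t)+O(1/j)$, and the right-hand side of \eqref{Eq:GB} is uniformly bounded by \eqref{Eq:Lower}. So $A_j'$ is uniformly bounded as well, and
\[
\kappa A_j'\le4\pi-cA_j+\kappa^2\int_{\Sigma_t}\frac1{w^2}+O(1/j)
\]
uniformly in $t\in[s,0]$. Since $\kappa'=-c$ and $P'=\kappa/P$, this can be rewritten as
\begin{equation}\label{Eq:ODE}
\Bigl(\frac{A_j}{\kappa P}\Bigr)'\le\frac{4\pi}{\kappa^2P}+\frac1P\int_{\Sigma_t}\Bigl(\frac1{w^2}-\frac1{P^2}\Bigr)+O(1/j).
\end{equation}
Integrate over $[s,0]$. By the coarea formula, the middle term on the right contributes
\[
\int_{\Omega_j}\frac{w}{P(u_j)}\Bigl(\frac1{w^2}-\frac1{P(u_j)^2}\Bigr),
\]
which tends to $0$ by bounded convergence. This proves \eqref{Eq:Area}. If $N=2$, then \eqref{Eq:GB} is an equality, and hence so are \eqref{Eq:ODE} and \eqref{Eq:Area}.
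\end{proof}

We also need to know how the bodies $K_t$ collapse.

\begin{lemma}\label{Lem:Min}
Let $u$ attain its minimum $b$ at the base point $o$, and suppose that $\kappa(b)>0$. Then $K_b=\{o\}$, and at least one of the following holds:
\begin{enumerate}
\item[(i)] $u\ge b+|\langle v,\xi\rangle|+\kappa(b)\,m(\rho)$ for some $v\in T_oM$ with $|v|=P(b)$;
\item[(ii)] $|K_{b+\eps}|=O(\eps^{5/2})$ as $\eps\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convex hull of the gradients of the active functions at $o$ contains $0$. Otherwise all these functions would have negative derivative in a common direction, and $u$ would decrease in that direction by compactness of $\Ff$. So $\sum\theta_iv_i=0$ for finitely many such gradients $v_i$ and some $\theta_i>0$. By \eqref{Eq:F},
\begin{equation}\label{Eq:Min}
u\ge b+\max_i\langle v_i,\xi\rangle+\kappa(b)\,m(\rho).
\end{equation}
Let $W$ be the span of the $v_i$, and let $\xi_W$ be the orthogonal projection of $\xi$ to $W$. The relation $\sum\theta_iv_i=0$ shows that $\max_i\langle v_i,\cdot\rangle$ is positive on $W\setminus\{0\}$. Hence $\max_i\langle v_i,\xi\rangle\ge\delta|\xi_W|$ for some $\delta>0$. In particular, $K_b=\{o\}$.

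All the $v_i$ have length $P(b)$. If $\dim W\le1$, they form a set $\{v,-v\}$, and \eqref{Eq:Min} is (i). In any case, \eqref{Eq:Min} gives $\rho=O(\sqrt\eps)$ and $|\xi_W|=O(\eps)$ on $K_{b+\eps}$. If $\dim W\ge2$, this yields (ii).
\end{proof}

\section{Proof of the Main Theorem}

Represent $K$ by \eqref{Eq:u} and $L$ by \eqref{Eq:Lens}. Put $b=\min u$, and recall that $a=\min u_L$ and $\kappa>0$ on $[a,0]$. Every $s$ with $\max(a,b)<s<0$ is admissible for both bodies. The estimate \eqref{Eq:Area} holds for $K$ and is an equality for $L$. Since $|\partial K|=|\partial L|$, we get
\begin{equation}\label{Eq:Key}
|\partial K_s|\ge|\partial L_s|\qquad\text{for }\ \max(a,b)<s<0 .
\end{equation}
It follows that $b\le a$. Otherwise, as $s\downarrow b$, the body $K_s$ would shrink to a point by Lemma~\ref{Lem:Min}, while $|\partial L_s|\ge|\partial L_b|>0$.

By \eqref{Eq:Vol} and \eqref{Eq:Key}, the function $D(s)=|K_s|-|L_s|$ is non-decreasing on $(a,0]$. Since $L_a$ is a point, $D(s)\to|K_a|$ as $s\downarrow a$. Therefore
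\[
|K|-|L|=D(0)\ge|K_a|\ge0,
\]
which is the required inequality.

Suppose that $|K|=|L|$. Then $|K_a|=0$, which forces $b=a$, and $D$ vanishes identically. By \eqref{Eq:Lens}, for small $\eps>0$ the body $L_{a+\eps}$ contains, in the chart $\xi$, a cylinder with height of order $\eps$ and radius of order $\sqrt\eps$. Hence $|K_{a+\eps}|=|L_{a+\eps}|\ge C\eps^2$ for some $C>0$. This excludes alternative (ii) of Lemma~\ref{Lem:Min}, so (i) holds. Comparing (i) with \eqref{Eq:Lens}, we see that $K$ is contained in a congruent copy of $L$. The two convex bodies have the same volume, so they coincide.

Conversely, if $K$ is a lens, we may exchange the roles of $K$ and $L$ in the inequality and obtain $|K|=|L|$. \qed

\begin{remark}
The dimension is essential in Lemma~\ref{Lem:GB}, where the integral of $k_1k_2$ is determined by the area. For this reason the argument does not recover the results of \cite{DT2} for $n\ge4$.
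\end{remark}

\end{document}
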